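# Gromov–Witten invariants of a fixed curve and the Gauss map of quantum cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a nonsingular projective variety. We calculate the Gromov–Witten invariants of $X$ for a fixed domain curve of any positive genus, with even insertions at markings which move along arbitrary cycles. The result is a Vafa–Intriligator formula which requires no semisimplicity. In genus at least 2, only the simple factors of the big quantum cohomology contribute.

The genus 1 invariants are the Plücker coordinates of the tangent spaces of the spectral cover. Their common zero locus is exactly the singular locus of the cover.

## 0 Introduction

### 0.1 Gromov–Witten classes

Let $X$ be a connected nonsingular projective variety over $\mathbb C$ with a fixed polarization. Let $H=H^*(X,\mathbb C)$, with Poincaré pairing $(\,,)$. Let $U\subset H$ be the even part, with basis $e_1=1,e_2,\dots,e_N$. Set
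$$R=\mathbb C[[Q,t^1,\dots,t^N]],\qquad t=\sum_i t^ie_i .$$
An element $a\in U$ determines a derivation $\partial_a$ of $R$.

We use the Gromov–Witten classes shifted by $t$,
$$\Omega_{g,n}(v_1,\dots,v_n)=\sum_{d,m\ge0}\frac{Q^d}{m!}\,\pi_*\Omega^X_{g,n+m,d}(v_1,\dots,v_n,t,\dots,t)\ \in H^*(\overline M_{g,n})\otimes R .$$
Here, $d$ is the degree of the map and $\pi$ forgets the last $m$ markings. The classes $\Omega_{g,n}$ are symmetric and satisfy the splitting axioms at separating and non-separating nodes [3, 7]. These are the only properties of the virtual class which we need.

For $a,b\in U$, define operators $\mathsf C_a$ and $\mathsf C_{a,b}$ on $H\otimes R$ by
$$(\mathsf C_av,w)=\int_{\overline M_{0,3}}\Omega_{0,3}(a,v,w),\qquad (\mathsf C_{a,b}v,w)=\int_{\overline M_{0,4}}\Omega_{0,4}(a,b,v,w).$$
Then $\mathsf C_a=a\,\star$ is big quantum multiplication, and
$$\mathsf C_{a,b}=\partial_b\mathsf C_a .$$
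Let $A=(U\otimes R,\star)$ be the even part of the big quantum cohomology ring.

### 0.2 Invariants of a fixed curve

Let $(C,x_0)$ be a nonsingular pointed curve of genus $g\ge1$. Let $C[n]$ be the fiber of $\overline M_{g,n+1}\to\overline M_{g,1}$ over $(C,x_0)$. The positions of the last $n$ markings define a birational morphism
$$\rho:C[n]\to C^n .$$
For $c,a_i\in U$ and $\gamma_i\in H_*(C,\mathbb Q)$, define
$$\big\langle c\ \big|\ (\gamma_1,a_1)\cdots(\gamma_n,a_n)\big\rangle_C=\int_{\gamma_1\times\dots\times\gamma_n}\rho_*\Big(\Omega_{g,n+1}(c,a_1,\dots,a_n)\big|_{C[n]}\Big)\ \in R. \tag{1}$$

Cycles of dimension 0 and 2 are easily removed, see Lemma 1. The question is to evaluate (1) for 1-cycles.

Let $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ be a symplectic basis of $H_1(C,\mathbb Z)$ with $\alpha_j\cdot\beta_j=1$. For lists $\mathbf a=(a_1,\dots,a_k)$ and $\mathbf b=(b_1,\dots,b_k)$ in $U$, we write
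$$\mathsf h_j(\mathbf a,\mathbf b)=(\beta_j,b_1)(\alpha_j,a_1)\cdots(\beta_j,b_k)(\alpha_j,a_k).$$
Define $\Phi(\mathbf a,\mathbf b)\in A$ by
$$\big(c,\Phi(\mathbf a,\mathbf b)\big)=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,\operatorname{Str}\Big(\mathsf C_c\,\mathsf C_{a_{\sigma(1)},b_1}\cdots\mathsf C_{a_{\sigma(k)},b_k}\Big), \tag{2}$$
where the supertrace is taken over all of $H$. For $k=0$, $\Phi$ is the quantum Euler class.

**Theorem 1.** *An invariant (1) whose cycles belong to the symplectic basis vanishes unless $\alpha_j$ and $\beta_j$ occur equally often for every $j$. In the remaining cases,*
$$\Big\langle c\ \Big|\ \prod_{j=1}^g\mathsf h_j(\mathbf a^j,\mathbf b^j)\Big\rangle_C=\Big(c,\ \Phi(\mathbf a^1,\mathbf b^1)\star\dots\star\Phi(\mathbf a^g,\mathbf b^g)\Big).$$

### 0.3 The Vafa–Intriligator formula

Let $K$ be an algebraic closure of the fraction field of $R$. The derivations $\partial_a$ extend uniquely to $K$. A *branch* is an $R$-algebra homomorphism $x:A\to K$. We attach the following data to a branch:

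- the vector $\epsilon_x\in U\otimes K$ defined by $(\epsilon_x,a)=x(a)$,
- the scalar $\Delta_x=x(\epsilon_x)$,
- the even minus the odd dimension $m_x$ of the generalized $x$-eigenspace in $H\otimes K$,
- the minors $D_x(\mathbf a,\mathbf b)=\det\big(\partial_{b_j}x(a_i)\big)_{i,j}$.

The branch is *simple* if the corresponding local factor of $A\otimes_RK$ is $K$.

**Theorem 2.** *For every $X$, we have in genus 1*
$$\big\langle c\ \big|\ \mathsf h_1(\mathbf a,\mathbf b)\big\rangle_C=\sum_x m_x\,x(c)\,D_x(\mathbf a,\mathbf b),$$
*and in genus $g\geq 2$*
$$\Big\langle c\ \Big|\ \prod_{j=1}^g\mathsf h_j(\mathbf a^j,\mathbf b^j)\Big\rangle_C=\sum_{x\ \mathrm{simple}}x(c)\,\Delta_x^{g-1}\prod_{j=1}^gD_x(\mathbf a^j,\mathbf b^j).$$

The operators $\mathsf C_{a,b}$ in (2) need not commute or preserve the generalized eigenspaces. Nevertheless, only the eigenvalues of quantum multiplication and their first derivatives survive in the alternating sum.

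### 0.4 The spectral cover

Let $P=R[p_1,\dots,p_N]$. The surjection $P\to A$ sending $p_i$ to $e_i$ embeds the *spectral cover*
$$L=\operatorname{Spec}A$$
in the cotangent bundle of the $t$-space. If $e_i\star e_j=\sum_l c_{ij}^le_l$, the ideal $I$ of $L$ is generated by $p_1-1$ and
$$f_{ij}=p_ip_j-\sum_lc_{ij}^l\,p_l .$$

Let $x:A\to\kappa$ be any point of $L$, with residue field $\kappa$. Let $W=\kappa^{2N}$ have basis $\partial/\partial t^i,\ \partial/\partial p_i$, and let
$$T_x=\{v\in W\ |\ v(f)=0\text{ at }x\text{ for all }f\in I\}.$$
We call $x$ *nonsingular* if $\dim T_x=N$. The local ring of $A$ at a nonsingular point is regular.

**Theorem 3.** *A point $x\in L$ is nonsingular if and only if*
$$x\big(\Phi(\mathbf a,\mathbf b)\big)\neq0$$
*for some $\mathbf a$ and $\mathbf b$. If $x$ is nonsingular, and $\mathbf a,\mathbf b$ range over sublists of $e_1,\dots,e_N$ of equal length, then these values are, up to universal signs, the Plücker coordinates of $T_x\subset W$.*

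### 0.5 Consequences

**Corollary 1.** *If $X$ has no simple branch, all the invariants (1) vanish in every genus $g\ge2$.*

**Corollary 2.** *At a nonsingular point $x$, the least length $k$ for which some $x(\Phi(\mathbf a,\mathbf b))$ is nonzero equals the dimension of the kernel of the projection of $T_x$ to the $t$-directions.*

By duality in $c$, we may view the invariants (1) as elements of $A$. Let $J_g\subset A$ be the ideal generated by the genus $g$ invariants in which all the $\gamma_i$ are 1-cycles.

**Corollary 3.** *We have $J_g=J_1^{\,g}$, and the zero set of $J_g$ is the singular locus of $L$. If $A$ is reduced, the blow-up of $J_g$ is the Nash modification of $L$, the closure of the graph of $x\mapsto T_x$.*

### 0.6 Earlier work and scope

Pandharipande and Pixton [13] relate the descendent Gromov–Witten and stable pairs theories of toric 3-folds, and they conjecture the same relation for all projective 3-folds. The broader problem is to control higher genus invariants without a torus action or semisimplicity. We solve it only over a fixed domain curve. We do not prove their conjecture, nor the conjecture of Levine and Pandharipande [8] that Gromov–Witten classes are tautological. Our results are much more limited than either.

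When all markings are fixed, Theorem 1 is the formula for virtual Tevelev degrees of Buch and Pandharipande [4], and Theorem 2 reduces to the Vafa–Intriligator formula, see [15]. The case $k=0$ of Theorem 3 and Corollary 2 is the criterion of Abrams [1] for semisimplicity.

Insertions along 1-cycles were evaluated for Quot schemes by Marian and Oprea [10]. Determinants of Hessians also appear in twisted gauge theory [12] and in Schimpf's study of stable pairs on local curves [14]. For semisimple theories, all invariants are determined by Teleman's classification [16]. The point here is that $X$ is arbitrary.

The spectral cover is studied in [6]. Its regularity is proven for isotropic Grassmannians of lines in [5] and for flag varieties in [9]. The algebra of Sections 3 and 4 is a matrix form of a known idea: fundamental classes and traces of differential forms can be obtained by differentiating a free resolution [2].

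### 0.7 Plan of the paper

We reduce to genus 1 in Section 1. The main geometric step is Proposition 4 in Section 2, which expresses a real torus in $\overline M_{1,2k+1}$ as a signed sum of boundary strata. Theorem 2 is proven in Section 3, and Theorem 3 in Section 4.

## 1 Reduction to genus 1

### 1.1 Cycles

The morphism $\rho$ is an isomorphism over the open set
$$C^n_\circ\subset C^n$$
where no three of the points $x_0,x_1,\dots,x_n$ coincide. Suppose the $\gamma_i$ are points and loops in general position. Their product then lies in $C^n_\circ$ and defines a map from a real torus to $\overline M_{g,n+1}$. The invariant (1) is the integral of $\Omega_{g,n+1}$ over this torus.

**Lemma 1.** *The insertion $([C],a)$ acts on (1) by $\partial_a$. If all the cycles have dimension at most 1, the insertion $([\mathrm{pt}],a)$ acts by replacing $c$ with $a\star c$.*

*Proof.* The first claim follows from
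$$\partial_a\Omega_{g,n}(\dots)=\pi_*\Omega_{g,n+1}(\dots,a)$$
and the compatibility of $\rho$ with forgetting a marking.

For the second, move the point to $x_0$ along a path which avoids the other fixed points and the intersections of the loops. The homotopy stays in $C^n_\circ$. At its end, the marking and $x_0$ lie on a rational component with three special points, and the splitting axiom applies. ∎

The invariants are multilinear, and they are alternating in the insertions along 1-cycles. Hence, Lemma 1 and Theorem 1 determine all of them.

### 1.2 Monodromy

The classes $\Omega_{g,n+1}$ are defined on the entire moduli space. Therefore, (1) is unchanged when $(C,x_0)$ is deformed and the cycles are transported. In particular, (1) is invariant under $\mathrm{Sp}(2g,\mathbb Z)$.

**Lemma 2.** *An invariant with cycles in the symplectic basis vanishes unless $\alpha_j$ and $\beta_j$ occur equally often for every $j$.*

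*Proof.* Since $\mathrm{Sp}(2g,\mathbb Z)$ is Zariski dense in $\mathrm{Sp}(2g,\mathbb Q)$, the multilinear form (1) is invariant under the latter group. Apply the element which scales $\alpha_j$ by $2$ and $\beta_j$ by $\frac12$. ∎

### 1.3 Elliptic tails

For a curve $E$ of genus 1, define $\Psi(\mathbf a,\mathbf b)\in A$ by
$$\big(c,\Psi(\mathbf a,\mathbf b)\big)=\big\langle c\ \big|\ \mathsf h_1(\mathbf a,\mathbf b)\big\rangle_E .$$

**Lemma 3.** *We have*
$$\Big\langle c\ \Big|\ \prod_{j=1}^g\mathsf h_j(\mathbf a^j,\mathbf b^j)\Big\rangle_C=\Big(c,\ \Psi(\mathbf a^1,\mathbf b^1)\star\dots\star\Psi(\mathbf a^g,\mathbf b^g)\Big).$$

*Proof.* Let $g\ge2$. Degenerate $C$ to a rational curve which carries $x_0$ and $g$ elliptic tails. By Section 1.2, we may assume $\alpha_j$ and $\beta_j$ specialize to loops on the $j$-th tail which avoid the node.

The torus of Section 1.1 is then homotopic to the image, under gluing, of a point of $\overline M_{0,g+1}$ times $g$ tori of genus 1. Each of these tori has even dimension and even insertions, so only even classes occur at the nodes. The degree 0 part of $\Omega_{0,g+1}$ is the iterated quantum product. The splitting axiom yields the result. ∎

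## 2 Genus 1

### 2.1 The torus

Let $\mathbb D$ be a small disk with coordinate $q$, and let $\mathbb D\to\overline M_{1,1}$ be the étale map determined by the Tate curve $\mathbb C^*/q^{\mathbb Z}$. The fiber product
$$\mathcal E=\mathbb D\times_{\overline M_{1,1}}\overline M_{1,2k+1}$$
is a complex manifold of dimension $2k+1$, proper over $\mathbb D$. We name the markings $x_0,\ x_1,\dots,x_k,\ y_1,\dots,y_k$.

For $q=e^{-\ell}$ with $\ell$ real and large, the curve is
$$\mathbb C/(\ell\,\mathbb Z+2\pi i\,\mathbb Z).$$
We take $\alpha$ in the real direction and $\beta$ in the imaginary direction. Fix distinct angles $\phi_1,\dots,\phi_k\in(0,2\pi)$, and set
$$x_0=0,\qquad x_r=s_r+i\phi_r,\qquad y_j=\frac{j\,\ell}{k+1}+i\vartheta_j .$$
As $s_r\in\mathbb R/\ell\,\mathbb Z$ and $\vartheta_j\in\mathbb R/2\pi\mathbb Z$ vary, the only collisions are between a single $x_r$ and a single $y_j$. We obtain a torus
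$$\mathsf T_\ell\subset\mathcal E$$
of real dimension $2k$, oriented by $(\vartheta_1,s_1,\dots,\vartheta_k,s_k)$. Insert $c$ at $x_0$, $a_r$ at $x_r$, and $b_j$ at $y_j$. Then
$$\big(c,\Psi(\mathbf a,\mathbf b)\big)=\int_{\mathsf T_\ell}\Omega_{1,2k+1}. \tag{3}$$

### 2.2 Necklaces

For $\sigma\in S_k$, consider a cycle of rational curves $C_0,C_1,\dots,C_k$, listed in the direction of $\alpha$. Place $x_0$ on $C_0$, and place $y_j$ and $x_{\sigma(j)}$ on $C_j$. Let $\mathsf S_\sigma$ be the closure of the locus of such curves in the central fiber of $\mathcal E$. It is the birational image of $(\overline M_{0,4})^k$ under gluing.

**Proposition 4.** *In $H_{2k}(\mathcal E,\mathbb Q)$, we have*
$$[\mathsf T_\ell]=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,[\mathsf S_\sigma].$$

*Proof.* We first bound the set of limits of points of $\mathsf T_\ell$ as $\ell\to\infty$. After passing to a subsequence, the markings fall into cyclically ordered clusters. Within a cluster, the differences of the positions converge. Between clusters, the distances tend to infinity.

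The stable limit has a cycle of rational curves with one component for each cluster. A rational tail appears if some $x_r-y_j$ tends to $0$. The limit is determined by the ordering of the clusters and the limiting differences within them.

A cluster contains at most one of the points $x_0,y_1,\dots,y_k$. Suppose it contains $m$ of the points $x_1,\dots,x_k$. Since the angles $\phi_r$ are fixed, the number of real parameters in its differences is as follows.

| The cluster contains | Parameters |
|---|---|
| none of $x_0,y_1,\dots,y_k$ | $m-1$ |
| $x_0$ | $m$ |
| $y_j$, with $m=0$ | $0$ |
| $y_j$, with $m>0$ | $m+1$ |

The limits of a given combinatorial type therefore lie in a semialgebraic set of dimension at most
$$k+\#\{\,j\ |\ \text{the cluster of }y_j\text{ contains some }x_r\,\}.$$
The bound equals $2k$ only if the cluster of every $y_j$ contains exactly one $x_r$. The limit then lies in some $\mathsf S_\sigma$. Hence, all limits lie in a compact set
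$$\mathsf K=\mathsf K'\cup\bigcup_\sigma\mathsf S_\sigma,$$
where $\mathsf K'$ is compact and semialgebraic of dimension less than $2k$. In particular, $H_{2k}(\mathsf K,\mathbb Q)$ is spanned by the classes $[\mathsf S_\sigma]$.

By triangulation, $\mathsf K$ has arbitrarily small open neighborhoods $\mathcal W\subset\mathcal E$ which deformation retract onto $\mathsf K$. By properness, $\mathsf T_\ell\subset\mathcal W$ for large $\ell$. We conclude
$$[\mathsf T_\ell]=\sum_\sigma n_\sigma[\mathsf S_\sigma]\ \in H_{2k}(\mathcal W,\mathbb Q).$$

To find $n_\sigma$, choose a point of the open stratum of $\mathsf S_\sigma$ outside $\mathsf K'$. Local coordinates on $\mathcal E$ at the point are given by the $k+1$ smoothing parameters of the nodes and the functions
$$\zeta_j=\exp\big(x_{\sigma(j)}-y_j\big).$$
Let $\mathsf D$ be a small closed polydisk through the point on which the $\zeta_j$ are constant. The slice $\mathsf D$ meets $\mathsf K$ only at its center, where it meets $\mathsf S_\sigma$ positively. Choose $\mathcal W$ disjoint from the boundaries of all these slices. Then $n_\sigma$ is the intersection number of $\mathsf T_\ell$ with $\mathsf D$.

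On $\mathsf T_\ell$, we have
$$\log\zeta_j=s_{\sigma(j)}-i\vartheta_j+\text{constant}.$$
The values of the $\zeta_j$ determine a unique point of $\mathsf T_\ell$. Its smoothing parameters tend to $0$, so it lies in $\mathsf D$ for large $\ell$. The map $(\vartheta,s)\mapsto s-i\vartheta$ preserves orientation. The intersection is thus transverse, and its sign is the sign of the permutation of the $s_r$. Hence, $n_\sigma=\operatorname{sgn}(\sigma)$. ∎

### 2.3 Proof of Theorem 1

By the splitting axioms,
$$\int_{\mathsf S_\sigma}\Omega_{1,2k+1}=\operatorname{Str}\Big(\mathsf C_c\,\mathsf C_{a_{\sigma(1)},b_1}\cdots\mathsf C_{a_{\sigma(k)},b_k}\Big).$$
The direction in which the cycle is read does not matter, since the operators are even and self-adjoint. Equation (3) and Proposition 4 imply $\Psi=\Phi$. Theorem 1 now follows from Lemmas 2 and 3. ∎

## 3 Evaluation of the traces

### 3.1 Eigenvectors

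Let $x:A\to\kappa$ be a homomorphism to any field. We specialize the quantum product to $H\otimes\kappa$ via $x|_R$, and define $\epsilon\in U\otimes\kappa$ by $(\epsilon,a)=x(a)$.

**Lemma 5.** *The following properties hold.*

1. *The common $x$-eigenspace of the operators $\mathsf C_a$ in $U\otimes\kappa$ is spanned by $\epsilon$.*
2. *The operator $\mathsf C_\epsilon$ sends an even class $a$ to $x(a)\epsilon$ and annihilates odd classes.*

*Proof.* For $a,b\in U$,
$$(a\star\epsilon,b)=x(a\star b)=x(a)\,(\epsilon,b),$$
so $a\star\epsilon=x(a)\epsilon$. If $w$ is another eigenvector, then $(w,a)=x(a)(w,1)$, so $w$ is a multiple of $\epsilon$.

If $v$ and $w$ are odd, $v\star w$ has square zero. Hence,
$$(\epsilon\star v,w)=x(v\star w)=0.\qquad ∎$$

Now let $x$ be a branch. If $\Delta_x\ne0$, then $\epsilon_x/\Delta_x$ is an idempotent whose image in $H\otimes K$ is the line $K\epsilon_x$. So $x$ is simple and $m_x=1$. Conversely, the idempotent of a simple branch is an eigenvector on which $x$ has value $1$, so $\Delta_x\neq0$ by Lemma 5.

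### 3.2 Change of basis

Let $\theta^1,\dots,\theta^k$ be anticommuting variables which commute with all matrices. Since the $\mathsf C_a$ commute, the element
$$\delta=\sum_i\theta^i\,\mathsf C_{a_i}$$
has square zero. Definition (2) can be written as
$$\big(c,\Phi(\mathbf a,\mathbf b)\big)\,\theta^1\cdots\theta^k=\operatorname{Str}\big(\mathsf C_c\ \partial_{b_1}\delta\cdots\partial_{b_k}\delta\big). \tag{4}$$
The derivatives are taken entrywise in a constant basis of $H$.

**Lemma 6.** *The right side of (4) has the same value in every basis of $H\otimes K$ consisting of even and odd vectors.*

*Proof.* Up to an overall conjugation, a change of basis replaces $\partial_{b_j}\delta$ by
$$\partial_{b_j}\delta+[\Gamma_j,\delta]$$
for parity preserving matrices $\Gamma_j$.

Differentiating $\delta^2=0$ shows $\delta$ anticommutes with each $\partial_{b_j}\delta$. It also anticommutes with each $[\Gamma_j,\delta]$ and commutes with $\mathsf C_c$. Therefore, every term of the expanded product which contains a factor $[\Gamma_j,\delta]$ is a graded commutator with $\delta$. The coefficient of $\theta^1\cdots\theta^k$ in such a term is a signed sum of ordinary commutators with the $\mathsf C_{a_i}$. Its supertrace vanishes. ∎

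### 3.3 Proof of Theorem 2

Choose bases of the even and odd parts of $H\otimes K$ in which all the $\mathsf C_a$ are upper triangular. The diagonal entries are the values $x(a)$ of the branches. The entrywise derivatives are also upper triangular. By Lemma 6,
$$\Phi(\mathbf a,\mathbf b)=\sum_xm_x\,D_x(\mathbf a,\mathbf b)\,\epsilon_x .$$
Together with Theorem 1, we obtain the genus 1 formula.

By Lemma 5, $\epsilon_x\star\epsilon_x=\Delta_x\epsilon_x$. For $x\ne y$, the product $\epsilon_x\star\epsilon_y$ lies in two distinct eigenspaces and is therefore $0$. By Theorem 1, the genus $g$ invariant equals
$$\sum_xx(c)\,m_x^g\,\Delta_x^{g-1}\prod_{j=1}^gD_x(\mathbf a^j,\mathbf b^j).$$
For $g\ge2$, only the branches with $\Delta_x\neq0$ contribute. These are the simple branches, and they satisfy $m_x=1$. ∎

Corollary 1 follows from Theorem 2 and Lemmas 1 and 2.

### 3.4 Example

Let $X=\mathbf P^n$ with hyperplane class $h$. On the small quantum locus, the $n+1$ branches satisfy
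$$x(h)^{n+1}=Q,\qquad \Delta_x=(n+1)\,x(h)^n,\qquad \partial_hx(h)=\frac{x(h)}{n+1}.$$
Theorem 2 yields
$$\Big\langle h^r\ \Big|\ \prod_{j=1}^g\mathsf h_j(h,h)\Big\rangle_C=\frac1{n+1}\sum_xx(h)^{\,r+n(g-1)+g}.$$
The sum equals $Q^d$ if $r+n(g-1)+g=(n+1)d$, and vanishes if there is no such integer $d$. This is the expected answer: the odd insertions fix a point of the Jacobian, and the remaining integral is the degree of a projective space.

## 4 Singularities of the spectral cover

### 4.1 The Koszul complex

On the free $P$-module $U\otimes P\otimes\Lambda[\theta^1,\dots,\theta^N]$, consider the differential
$$\delta=\sum_{i=1}^N\theta^i\,(p_i-\mathsf C_{e_i}).$$
Since $U\otimes P=A[p_1,\dots,p_N]$, we have the Koszul complex of the regular sequence $p_i-e_i$. Its only cohomology is the $P$-module $A$ in degree $N$.

Let $x\in L$ have residue field $\kappa$, and let $\epsilon$ be as in Section 3.1. View $x$ also as a covector on $U\otimes\kappa$. After evaluation at the point $x$,
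$$x\,\delta=0,\qquad\delta\,\epsilon=0. \tag{5}$$
Define a multilinear form $\Theta$ on $W$ by
$$\Theta(v_1,\dots,v_N)\,\theta^1\cdots\theta^N=x\big(\partial_{v_1}\delta\cdots\partial_{v_N}\delta\ \epsilon\big).$$

**Lemma 7.** *The form $\Theta$ is alternating and vanishes if an argument lies in $T_x$.*

*Proof.* Differentiating $\delta^2=0$ once shows $\delta$ anticommutes with $\partial_v\delta$. Differentiating twice gives
$$\partial_v\delta\,\partial_w\delta+\partial_w\delta\,\partial_v\delta=-\,\delta\,(\partial_v\partial_w\delta)-(\partial_v\partial_w\delta)\,\delta .$$
Substitute the right side for two adjacent factors in the definition of $\Theta$. In each term, $\delta$ can be moved to one end of the product, where (5) applies. So $\Theta$ is alternating.

Let $\mathbf p:U\otimes P\to P$ be the covector $e_j\mapsto p_j$. Then
$$\mathbf p\,(p_i-\mathsf C_{e_i})\,e_j=f_{ij}.$$
Differentiating along $v\in T_x$, we find $x\,\partial_v\delta=-(\partial_v\mathbf p)\,\delta$. If $v_1\in T_x$, we may thus move $\delta$ to the right until it annihilates $\epsilon$. ∎

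**Lemma 8.** *Up to universal signs, the coordinates of $\Theta$ are the values $x(\Phi(\mathbf a,\mathbf b))$ for sublists $\mathbf a,\mathbf b$ of $e_1,\dots,e_N$ of equal length.*

*Proof.* We have
$$\frac{\partial\delta}{\partial p_i}=\theta^i,\qquad \partial_b\delta=-\sum_i\theta^i\,\mathsf C_{e_i,b}.$$
Evaluate $\Theta$ on $\partial_{b_1},\dots,\partial_{b_k}$ and the $N-k$ vectors $\partial/\partial p_i$ with $e_i\notin\mathbf a$. The result is
$$\pm\sum_{\sigma}\operatorname{sgn}(\sigma)\ x\big(\mathsf C_{a_{\sigma(1)},b_1}\cdots\mathsf C_{a_{\sigma(k)},b_k}\,\epsilon\big).$$
By Lemma 5, $\operatorname{Str}(\mathsf C_\epsilon Y)=x(Y\epsilon)$ for every parity preserving operator $Y$. By (2), the sum equals
$$\big(\epsilon,\Phi(\mathbf a,\mathbf b)\big)=x\big(\Phi(\mathbf a,\mathbf b)\big).\qquad ∎$$

### 4.2 Proof of Theorem 3

We use the following form of the Jacobian criterion [11, Theorem 30.4]. Let $\mathfrak q$ be a prime of a regular ring $P$, and let $I\subset\mathfrak q$ be an ideal for which $IP_{\mathfrak q}$ has height $N$. Every Jacobian matrix of elements of $I$ has rank at most $N$ at $\mathfrak q$. If $f_1,\dots,f_N\in I$ have Jacobian rank $N$, they generate $IP_{\mathfrak q}$, and $P_{\mathfrak q}/IP_{\mathfrak q}$ is regular.

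Since $A$ is finite and free over $R$, our ideal $I$ has height $N$ at every point of $L$. Hence, the annihilator $T_x^\perp\subset W^*$ has dimension at most $N$. By Lemma 7,
$$\Theta\in\Lambda^N\big(T_x^\perp\big).$$
If $\Theta\ne0$, then $x$ is nonsingular and $\Theta$ spans the line $\Lambda^N(T_x^\perp)$. By Lemma 8, it remains only to show $\Theta\neq0$ at nonsingular points.

Let $x$ be nonsingular, with prime $\mathfrak q\subset P$. Choose $f_1,\dots,f_N\in I$ and $v_1,\dots,v_N\in W$ with
$$\det\big(v_i(f_j)\big)\ne0 .$$
The $f_j$ form a regular sequence generating $IP_{\mathfrak q}$. Let
$$\delta'=\sum_j\theta^jf_j$$
be the associated Koszul differential. Over $P_{\mathfrak q}$, both $\delta$ and $\delta'$ give finite free resolutions of $P_{\mathfrak q}/IP_{\mathfrak q}$. They are therefore related by a homotopy equivalence $\varphi$.

Differentiating $\varphi\,\delta=\delta'\varphi$, we find
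$$\varphi\,(\partial_v\delta)-(\partial_v\delta')\,\varphi=\delta'(\partial_v\varphi)-(\partial_v\varphi)\,\delta .$$
Tensor both complexes with $\kappa$. The isomorphism induced by $\varphi$ on cohomology then intertwines $\partial_v\delta$ and $\partial_v\delta'$.

For $\delta'$, the differential vanishes at $x$. The composition
$$\partial_{v_1}\delta'\cdots\partial_{v_N}\delta':\ H^0\to H^N$$
is multiplication by $\det(v_i(f_j))$ and is nonzero.

For $\delta$, the space $H^0$ is spanned by $\epsilon$ by Lemma 5, and the covector $x$ identifies $H^N$ with $\kappa$. The corresponding composition is $\Theta(v_1,\dots,v_N)$, which is therefore nonzero. ∎

### 4.3 Proofs of Corollaries 2 and 3

Let $x$ be nonsingular, and let $r$ be the dimension of the intersection of $T_x$ with the span of the $\partial/\partial p_i$. The restriction of $T_x^\perp$ to this span has rank $N-r$. The largest number of $p$-directions in a nonzero coordinate of $\Theta$ is then $N-r$. In Lemma 8, lists of length $k$ correspond to $N-k$ such directions. Corollary 2 follows.

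Theorem 1 implies $J_g=J_1^{\,g}$, and Theorem 3 identifies the zero set. If $A$ is reduced, $L$ is generically étale over $\operatorname{Spec}R$, so the nonsingular locus is dense. By Theorem 3, the generators $\Phi(\mathbf a,\mathbf b)$ of $J_1$ define the map $x\mapsto T_x$ in the Plücker embedding. The blow-up of $J_1$, and hence of $J_g$, is the closure of the graph of this map. ∎

## References

1. L. Abrams, *The quantum Euler class and the quantum cohomology of the Grassmannians*, Israel J. Math. **117** (2000).
2. B. Angéniol and M. Lejeune-Jalabert, *Calcul différentiel et classes caractéristiques en géométrie algébrique*, Hermann, 1989.
3. K. Behrend, *Gromov–Witten invariants in algebraic geometry*, Invent. Math. **127** (1997).
4. A. Buch and R. Pandharipande, *Tevelev degrees in Gromov–Witten theory*, arXiv:2112.14824.
5. J. A. Cruz Morales, A. Kuznetsov, A. Mellit, N. Perrin, and M. Smirnov, *On quantum cohomology of Grassmannians of isotropic lines, unfoldings of $A_n$-singularities, and Lefschetz exceptional collections*, arXiv:1705.01819.
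6. C. Hertling, Yu. Manin, and C. Teleman, *An update on semisimple quantum cohomology and F-manifolds*, Proc. Steklov Inst. Math. **264** (2009).
7. M. Kontsevich and Yu. Manin, *Gromov–Witten classes, quantum cohomology, and enumerative geometry*, Comm. Math. Phys. **164** (1994).
8. M. Levine and R. Pandharipande, *Algebraic cobordism revisited*, Invent. Math. **176** (2009).
9. C. Li, Z. Liu, T. Y. Yu, and C. Zhang, *Convergence and semisimplicity of big quantum cohomology of flag varieties*, arXiv:2610.28418.
10. A. Marian and D. Oprea, *Virtual intersections on the Quot scheme and Vafa–Intriligator formulas*, Duke Math. J. **136** (2007).
11. H. Matsumura, *Commutative ring theory*, Cambridge University Press, 1986.
12. N. Nekrasov and S. Shatashvili, *Bethe/gauge correspondence on curved spaces*, JHEP (2015).
13. R. Pandharipande and A. Pixton, *Gromov–Witten/Pairs descendent correspondence for toric 3-folds*, arXiv:1203.0468.
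14. M. Schimpf, *Stable pairs on local curves and Bethe roots*, preprint.
15. B. Siebert and G. Tian, *On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator*, Asian J. Math. **1** (1997).
16. C. Teleman, *The structure of 2D semi-simple field theories*, Invent. Math. **188** (2012).
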